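\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[normalem]{ulem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\step}[1]{\medskip\noindent\uline{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[An interpolation criterion for stability]{An interpolation criterion for the stability of holomorphic bundles}
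\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalised Hoppe criterion of Jardim, Menet, Prata and S\'a Earp deduces the stability of a bundle from a list of vanishing conditions. That list is usually infinite, and stable bundles may fail it. We replace it by one vanishing condition which is necessary and sufficient in every rank. On any smooth complex projective variety of dimension at least $2$, there are an integer $b$ and a finite set of points $Z$ such that a globally generated bundle $G$ of given rank and degree is stable if and only if $H^0(G\otimes\II_Z(b))=0$. In each dimension, $b$ and $|Z|$ are polynomially bounded.

We also show that the original criterion is necessary exactly in ranks $2$, $3$ and $5$. As an application, we characterise the asymptotically stable linear monad bundles on Fano $3$-folds, for any smooth anticanonical divisor.
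\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a cohomological characterisation of slope stability for holomorphic bundles of any rank over any smooth complex projective variety. One reason to want such a test comes from gauge theory. By a theorem of S\'a Earp \cite{SE}, a bundle over a building block which is stable on the anticanonical $K3$ surface at infinity yields a $\mathrm G_2$-instanton. To use this, one must decide stability on surfaces whose Picard group is often not cyclic.

For that purpose Jardim, Menet, Prata and S\'a Earp \cite{JMPS} extended Hoppe's criterion \cite{Ho} to varieties with $\Pic X\simeq\mathbb Z^\ell$. A bundle is stable provided that none of its proper exterior powers has a section after a twist of nonpositive slope. In rank $2$ this condition is also necessary. In general it is not, because a stable bundle may carry a tensor such as a symplectic form. Moreover, for $\ell>1$ there are infinitely many twists of each degree that occurs.

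We prove that a single twist of the bundle itself is enough, if sections are required to vanish at finitely many prescribed points. The twist and the points are the same for all globally generated bundles of a given rank and degree. Stability thus becomes the injectivity of one evaluation map
$$
H^0(G(b))\longrightarrow\bigoplus_{z\in Z}G(b)|_z ,
$$
whose size is polynomial in the rank and in the degrees of $G$ and $X$. No assumption is made on the Picard group. The exponent of the polynomial is large and the construction involves general choices, so we do not propose it as a tool for computations by hand.

\subsection*{Outline}
In \emph{Section \ref{sec:criterion}} we recall the known criteria and state the main result, Theorem \ref{thm:main}. \emph{Section \ref{sec:curves}} solves the corresponding problem on curves, by means of a matrix identity which separates a module from all smaller ones. In \emph{Section \ref{sec:higher}} we pass to higher dimensions and finish the proof. \emph{Section \ref{sec:sharp}} determines how far line bundle twists alone can go and shows that the hypotheses are needed. \emph{Section \ref{sec:asymp}} returns to asymptotic stability.

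\section{A necessary and sufficient Hoppe criterion}\label{sec:criterion}

Throughout, $X$ is a smooth connected complex projective variety of dimension $n$, and $L=\OO_X(1)$ is a polarisation. Passing to a multiple of $L$ does not affect stability, so we take $L$ very ample and put $e:=L^n$. For a torsion-free sheaf $F$ and a divisor $B$ we write
$$
\deg F:=c_1(F)\cdot L^{n-1},\qquad \mu(F):=\frac{\deg F}{\rk F},\qquad \delta_L(B):=B\cdot L^{n-1}.
$$
A sheaf $G$ without torsion is \emph{(semi)stable} if $\mu(F)\underset{(\leq)}{<}\mu(G)$ whenever $F\subset G$ and $0<\rk F<\rk G$. A statement about (semi)stability has two readings, and the objects it provides may differ between them. Bracketed signs belong to the semistable reading.

\subsection{Known cohomological criteria}

Our starting point is the following result \cite[Theorem 3]{JMPS}.

\begin{theorem}[Generalised Hoppe criterion]\label{thm:GHC}
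Suppose that $\Pic X\simeq\mathbb Z^\ell$, and let $G$ be a bundle of rank $r\geq2$. If $H^0((\wedge^sG)(B))=0$ whenever
\begin{equation}\label{eq:range}
1\leq s\leq r-1\qquad\text{and}\qquad \delta_L(B)\underset{(<)}{\leq}-s\mu(G),
\end{equation}
then $G$ is (semi)stable. Conversely, a (semi)stable bundle satisfies the conditions with $s=1$.
\end{theorem}

For \emph{semistability} several characterisations are known. The full converse of Theorem \ref{thm:GHC} holds, because exterior powers of semistable bundles are semistable; see \cite[Section 2]{KK}. On a curve, Faltings \cite{Fa} characterised semistability by the existence of an orthogonal bundle. Hein \cite[Theorem 2.12]{He} deduced that the vanishing of $\Hom(R,G)$, for one bundle $R$, detects it in given rank and degree. Brenner and Steinbuch \cite[Theorem 4.1]{BS} use one twisted symmetric power instead. In higher dimensions, Hein and Ploog \cite{HP} characterise slope semistability by the dimensions of finitely many Ext groups together with the existence of an orthogonal complex. Building on \cite{ACK}, they also detect Gieseker semistability with fixed test objects.

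The results of \cite{He} and \cite{HP} are the closest to ours. None of these characterisations separates stable bundles from strictly semistable ones, and that is exactly where the converse of Theorem \ref{thm:GHC} breaks down.

\subsection{Hoppe's criterion with base points}

Let $\GG(X,r,d)$ be the class of globally generated bundles on $X$ of rank $r$ and degree $d$. Every bundle lies in such a class after a twist.

\begin{theorem}[Interpolation criterion]\label{thm:main}
Let $n\geq2$, $r\geq2$ and $d\geq0$. There are an integer $b>d$ and a finite set of points $Z\subset X$ such that, for every $G\in\GG(X,r,d)$,
$$
G\text{ is (semi)stable}\quad\Longleftrightarrow\quad H^0(X,G\otimes\II_Z(b))=0 .
$$
Moreover:
\begin{itemize}
\item[(i)] $b$ and $|Z|$ are at most $(r+d+e)^{C_n}$, where $C_n$ depends only on $n$;
\item[(ii)] the equivalence also holds with a suitable vector bundle of rank $n$ in place of $\II_Z(b)$.
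\end{itemize}
\end{theorem}

On a curve a sheaf of rank one cannot do this job (Remark \ref{rem:curve}). There we prove the analogue of Hein's theorem for stability.

\begin{theorem}\label{thm:curve}
Let $X$ be a curve of genus $g$, and let $r\geq2$ and $d\in\mathbb Z$. There is a bundle $T$, of rank bounded by a universal polynomial in $r$ and $g$, such that a bundle $G$ of rank $r$ and degree $d$ is (semi)stable if and only if $H^0(G\otimes T)=0$.
\end{theorem}

Global generation can itself be traded for vanishing conditions.

\begin{corollary}\label{cor:hilbert}
Let $n\geq2$ and fix the Hilbert polynomial of a bundle of rank at least $2$. There are integers $m,b$ and a finite set $Z\subset X$ such that a bundle $G$ with this Hilbert polynomial is (semi)stable if and only if
$$
H^0(G\otimes\II_Z(b))=0\qquad\text{and}\qquad H^i(G(m-i))=0\quad(1\leq i\leq n).
$$
\end{corollary}

\begin{proof}
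For $m\gg0$, all semistable bundles with this Hilbert polynomial are $m$-regular \cite[Theorem 3.3.7]{HL}. If $G$ is $m$-regular, then $G(m)$ is globally generated, of known rank and degree. Apply Theorem \ref{thm:main} to $G(m)$.
\end{proof}

\subsection{Test bundles and their size}

We call a quantity \emph{polynomially bounded} if it is at most $(r+d+e)^C$, with $C$ depending only on $n$.

\begin{definition}
A \emph{test bundle} for $\GG(X,r,d)$ is a bundle $T$ such that a member $G$ of this class is (semi)stable if and only if $H^0(G\otimes T)=0$. The \emph{size} of a bundle $T$ is the least integer $c\geq\rk T$ for which $T(c)$ and $T^*(c)$ are globally generated.
\end{definition}

The bounds we need follow from Griffiths' vanishing theorem \cite[Section 7.3.A]{Laz}: if $E$ is a globally generated bundle and $A$ is an ample line bundle, then $H^i(K_X\otimes E\otimes\det E\otimes A)=0$ for $i>0$.

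\begin{lemma}\label{lem:gg}
Let $G\in\GG(X,r,d)$ with $r\geq1$, and put $\gamma:=d+e^2$. Then:
\begin{itemize}
\item[(i)] $H^i(G(j))=0$ for $i>0$ and $j\geq\gamma$;
\item[(ii)] $H^i(G(-j))=0$ for $i<n$ and $j>rd$;
\item[(iii)] $G^*(\gamma)$ is globally generated, so $G$ is a subbundle of a direct sum of copies of $\OO_X(\gamma)$;
\item[(iv)] for $j\geq0$, a nonzero section of $G(j)$ vanishes to order at most $(j+\gamma)e$ at any point; in particular $h^0(G(j))\leq r\binom{(j+\gamma)e+n}{n}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $B$ is a globally generated line bundle of degree at most $\beta$, then $\beta L-B$ is nef. Indeed, a general member of $|B|$ meets a given integral curve $\Gamma$ in $B\cdot\Gamma$ distinct points. By B\'ezout's inequality in the ambient projective space \cite[Example 8.4.2]{Fu}, there are at most $\beta\,(L\cdot\Gamma)$ of them.

The line bundle $K_X+(n+1)L$ is globally generated, being the determinant of the first jet bundle of $L$. Its degree is $2g-2+2e\leq e^2$, where $g\leq\binom{e-1}{2}$ is the sectional genus. Hence $\gamma L-\det G-K_X-(n+1)L$ is nef, and
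\begin{equation}\label{eq:ample}
jL-\det G-K_X\ \text{ is ample for }j\geq\gamma-n .
\end{equation}
Griffiths' theorem now gives (i). For (ii), apply it to $\wedge^{r-1}G=G^*\otimes\det G$ with $A=jL-r\det G$, and use Serre duality. By \eqref{eq:ample} and Kodaira vanishing, $(\det G)^{-1}(\gamma)$ is $0$-regular, hence globally generated. Its tensor product with $\wedge^{r-1}G$ is $G^*(\gamma)$, which proves (iii). Finally, (iv) follows from (iii), since the multiplicity of a divisor at a point is at most its degree.
\end{proof}

\begin{remark}\label{rem:size}
Suppose that $T(j)$ or $T^*(j)$ is globally generated, with $j\geq0$, and that its rank, its degree and $j$ are polynomially bounded. By (iii), the size of $T$ is then polynomially bounded.
\end{remark}

\section{Test bundles over curves}\label{sec:curves}

As in \cite{ACK}, we encode a bundle by a multiplication map between two spaces of sections. We first solve the resulting problem of linear algebra.

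\subsection{Linear systems which detect stable modules}

Fix a vector space $H$ of dimension $h\geq1$ and positive integers $v,w$. A \emph{module} is a pair $(V,W)$ of finite dimensional vector spaces with a linear map $H\otimes V\to W$. Put
$$
\theta(V,W):=v\dim W-w\dim V .
$$
A module of dimension $(v,w)$ is \emph{semistable} if $\theta(V',HV')\geq0$ for every subspace $V'\subset V$. It is \emph{stable} if, in addition, the inequality is strict for $0\neq V'\neq V$. A module is \emph{small} if
$$
0<\dim V<v\qquad\text{and}\qquad\theta(V,W)\underset{(<)}{\leq}0 .
$$

A \emph{system} $\Sigma$ in unknowns $x_1,\dots,x_P$ is a finite list of equations, each of the form $\sum c_ix_i=0$ with $c_i\in\C$, or $\sum \eta_ix_i=0$ with $\eta_i\in H$. Given a module $(V,W)$, we let the unknowns range over $V$ and obtain a space of solutions $\Sol(\Sigma;V,W)\subset V^P$.

\begin{proposition}\label{prop:system}
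There is a system in at most $16h(v^3w)^{17}$ unknowns which has a nonzero solution in every small module, and no nonzero solution in any (semi)stable module of dimension $(v,w)$.
\end{proposition}

Set
$$
p:=v^2w,\qquad q:=v^3,\qquad m:=pv=qw,
$$
and let $\mathcal M$ be the space of $q\times p$ matrices with entries in $H$. For any module, each $A\in\mathcal M$ defines a linear map $V^p\to W^q$. The next lemma is a weak form of known bounds for semi-invariants \cite{DM}; we include a direct proof.

\begin{lemma}\label{lem:inj}
Let $(V,W)$ be a module with $\dim V\leq v$ and $\theta(V',HV')\geq0$ for all $V'\subset V$. Then a general $A\in\mathcal M$ is injective on $V^p$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $\theta(V',HV')=0$ for some $0\neq V'\neq V$, then both $(V',HV')$ and $(V/V',W/HV')$ satisfy the hypothesis, and the claim follows.

Otherwise, consider the points $[x]\in\pp(V^p)$ whose $p$ coordinates span a subspace $V'$ with $\dim V'=v'$ and $\dim HV'=w'$. They form a set of dimension at most $v'(\dim V-v')+pv'-1$. For each of them, $Ax=0$ imposes $qw'$ independent conditions on $A$. Now
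$$
qw'-pv'=v^2\,\theta(V',HV')\geq v'(\dim V-v'),
$$
so the matrices which kill such a point are not dense in $\mathcal M$.
\end{proof}

To distinguish a stable module from a smaller one with $\theta=0$, we use the block matrix $(\Xi^i\Upsilon^j)$. This matrix and its linearisation are due to Derksen and Makam \cite[Section 4]{DM}, who used them to prove lower bounds for degrees of semi-invariants.

\begin{lemma}\label{lem:family}
There is a family of systems $\Sigma_u$ in $P_0\leq4m^8$ unknowns, depending algebraically on a point $u$ of an affine space $\mathcal U$, such that:
\begin{itemize}
\item[(i)] in a small module, every $\Sigma_u$ has a nonzero solution;
\item[(ii)] in a (semi)stable module of dimension $(v,w)$, some $\Sigma_u$ has only the zero solution.
\end{itemize}
\end{lemma}

\begin{proof}
We group the unknowns into blocks of length $p$. In the semistable reading, take $\mathcal U=\mathcal M$, one block $y$ and the equation $Ay=0$. A small module has $\dim W^q<\dim V^p$, which gives (i), and (ii) is Lemma \ref{lem:inj}. We turn to the stable reading.

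\step{The systems}
Let $u$ consist of matrices $A,B_{kl},B'_{kl}\in\mathcal M$, for $1\leq k,l\leq m^2$. When $A$ is bijective on a module, define endomorphisms of $V^p$ by
$$
\Xi:=\sum_{k}\prod_{l}A^{-1}B_{kl},\qquad \Upsilon:=\sum_{k}\prod_{l}A^{-1}B'_{kl}.
$$
Consider the following equations in blocks $y,x_0,\dots,x_{m-1}$:
\begin{equation}\label{eq:CH}
Ay=0,\qquad \sum_{i=0}^{m-1}\Xi^i\Upsilon^jx_i=0\quad(0\leq j<m).
\end{equation}
Evaluate each term $\Xi^i\Upsilon^jx_i$ one factor at a time. Whenever an operator $A^{-1}B$ has to be applied to a sum $z$ of earlier blocks, introduce a new block $z'$ to stand for the result, together with the equation $Az'=Bz$. This defines a system $\Sigma_u$, which makes sense in every module. If $A$ is bijective, its solutions correspond bijectively to those of \eqref{eq:CH}.

There are $m^2$ terms, each with at most $2m$ factors $\Xi$ or $\Upsilon$, and each such factor needs $m^4$ new blocks. Hence $P_0\leq p(1+m+2m^7)\leq4m^8$.

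\step{Small modules}
If $A$ is not injective, take $y\neq0$ in its kernel and set all other blocks to zero. If $A$ is injective, it is bijective, because $\theta(V,W)\leq0$. Since $\dim V^p<m$, the Cayley--Hamilton theorem gives a nontrivial relation $\sum_{i<m}c_i\Xi^i=0$. For any $z\neq0$ in $V^p$, the blocks $y=0$ and $x_i=c_iz$ solve \eqref{eq:CH}.

\step{Stable modules}
Choose $A$ bijective, by Lemma \ref{lem:inj}. We claim that the operators $A^{-1}B$, for $B\in\mathcal M$, act irreducibly on $V^p$. Let $U\neq0$ be invariant, and let $V'\subset V$ be spanned by the coordinates of its elements. Then $(HV')^q=\sum_BBU\subset AU$, so
$$
q\dim HV'\leq\dim U\leq p\dim V'.
$$
Stability forces $V'=V$ and equality throughout, so $U=V^p$.

By Burnside's theorem these operators generate $\End(V^p)$, which has dimension $m^2$. The identity is among them, so the span of the products of length $l$ grows strictly with $l$ until it is everything. Thus every endomorphism is a sum of $m^2$ products of length $m^2$, and we may prescribe $\Xi$ and $\Upsilon$ at will.

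Choose a basis of $V^p$, let $\Xi$ be diagonal with distinct eigenvalues, and let $\Upsilon$ permute the basis cyclically. Multiply the $j$-th equation of \eqref{eq:CH} by $\Upsilon^{-j}$ and take the $k$-th coordinate. As $j$ varies, we find that the polynomial $\sum_{i<m}(x_i)_k\lambda^i$ vanishes at all $m$ eigenvalues. Hence every $x_i$ is zero.
\end{proof}

It remains to remove the dependence of $u$ on the module. We use a dimension count in the spirit of Heintz and Schnorr \cite{HS}, followed by the parity checks of a Reed--Solomon code.

\begin{proof}[Proof of Proposition \ref{prop:system}]
Put $N:=hvw$ and $J:=NP_0v$. Call $u$ \emph{bad} for a module if $\Sigma_u$ has a nonzero solution in it. This is a closed condition on $\Hom(H\otimes\C^v,\C^w)\times\mathcal U$. The modules of dimension $(v,w)$ for which some $u$ is not bad form an open set $\Omega$, of dimension at most $N$. It contains all the (semi)stable ones.

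For each $I\subset\{1,\dots,J\}$ with $|I|=N+1$, the set
$$
\{(\omega,u_1,\dots,u_J)\in\Omega\times\mathcal U^J\ :\ u_j\text{ is bad for }\omega\text{ for all }j\in I\}
$$
has dimension at most $N+\dim\mathcal U^J-(N+1)$, so it does not dominate $\mathcal U^J$. We can therefore fix $u_1,\dots,u_J$ such that at most $N$ of them are bad for any one module in $\Omega$.

Let $\Sigma$ consist of the systems $\Sigma_{u_j}$, in disjoint $P_0$-tuples of unknowns $\xi_j$, together with the equations
\begin{equation}\label{eq:RS}
\sum_{j=1}^Jj^{\,i}\,\xi_j=0\qquad(0\leq i<N).
\end{equation}
In a (semi)stable module at most $N$ of the $\xi_j$ are nonzero. By the Vandermonde determinant, \eqref{eq:RS} forces these to vanish too. In a small module the systems $\Sigma_{u_j}$ together have at least $J$ independent solutions, while \eqref{eq:RS} imposes at most $NP_0\dim V<J$ conditions. The number of unknowns is $JP_0\leq16hm^{17}$.
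\end{proof}

\subsection{From modules to bundles}

\begin{proposition}\label{prop:curve}
Let $n=1$, $r\geq2$ and $d\geq0$. There is a bundle $T$ of polynomially bounded size such that a bundle $G$ of rank $r$ and degree $d$, globally generated or not, is (semi)stable if and only if $H^0(G\otimes T)=0$.
\end{proposition}

Theorem \ref{thm:curve} follows: twist by a line bundle so that $0\leq d<r$, and take $L$ of degree $2g+1$.

\begin{proof}
Recall that $2g\leq e^2$. Put $\mu:=d/r$ and $\chi_j:=\mu+je+1-g$, and choose
$$
a:=e^2+r+1,\qquad b:=a+\lceil2r^2\chi_a^2\rceil .
$$
Then $\chi_a>g+r$ and $\chi_b>2r^2\chi_a^2$. Since $(a-1)e\geq2g$, every semistable bundle of nonnegative slope is $a$-regular. Take
$$
H:=H^0(\OO_X(b-a)),\qquad v:=r\chi_a,\qquad w:=r\chi_b,
$$
and attach to a bundle $F$ the module $\Phi F:=(H^0(F(a)),H^0(F(b)))$.

The system $\Sigma$ of Proposition \ref{prop:system}, in $P$ unknowns say, defines a morphism from $\OO_X(a)^{P}$ to a direct sum of copies of $\OO_X(a)$ and $\OO_X(b)$. Let $T$ be its kernel. For every bundle $F$,
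$$
H^0(F\otimes T)=\Sol(\Sigma;\Phi F).
$$
As $T$ is a subbundle of $\OO_X(a)^P$, the bundle $T^*(a)$ is globally generated. The image of the morphism has rank at most $P$ and slope at most $be$, so $\deg T^*(a)\leq Pbe$. By Remark \ref{rem:size}, the size of $T$ is polynomially bounded.

\step{If $G$ is (semi)stable, so is $\Phi G$}
The module $\Phi G=(V,W)$ has dimension $(v,w)$. Let $0\neq V'\subset V$ generate the subsheaf $F(a)\subset G(a)$, of rank $s$. Each Harder--Narasimhan factor $F_i$ of $F$ has slope $\mu_i\leq\mu$. If $\mu_i+ae>2g-2$, then $h^0(F_i(a))=(\chi_a+\mu_i-\mu)\rk F_i$. Otherwise, twisting by an effective divisor until the slope lies in $(2g-2,2g-1]$ shows that $h^0(F_i(a))\leq g\rk F_i<\chi_a\rk F_i$. Therefore
$$
\dim V'\leq h^0(F(a))\leq s\chi_a .
$$

Suppose that $\dim V'=s\chi_a$. Then $F$ is semistable of slope $\mu$ and $V'=H^0(F(a))$. Regularity gives $HV'=H^0(F(b))$, so $\theta(V',HV')=0$. When $G$ is stable, this case occurs only for $F=G$ and $V'=V$.

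Otherwise $\dim V'\leq s\chi_a-1/r\leq s(\chi_a-r^{-2})$, because $r\chi_a$ is an integer. Since $V'$ contains $s$ generically independent sections,
$$
\dim HV'\geq s\dim H\geq s(\chi_b-\chi_a+1-g).
$$
It follows that
$$
\theta(V',HV')\geq rs\bigl(r^{-2}\chi_b-\chi_a(\chi_a+g-1)\bigr)>0 .
$$
So $\Phi G$ is (semi)stable, and $H^0(G\otimes T)=0$.

\step{If $G$ is not (semi)stable, it contains a small module}
There is a semistable subsheaf $F\subset G$ of rank $0<s<r$ and slope $\mu+\varepsilon$, where $\varepsilon\underset{(>)}{\geq}0$. Twisting $F$ down by points, we may also assume $\varepsilon\leq1$. The module $\Phi F$ has dimension $(s(\chi_a+\varepsilon),s(\chi_b+\varepsilon))$. It is small, since
$$
s(\chi_a+\varepsilon)\leq(r-1)(\chi_a+1)<v,\qquad \theta(\Phi F)=-rs\varepsilon(\chi_b-\chi_a).
$$
Hence $0\neq H^0(F\otimes T)\subset H^0(G\otimes T)$.
\end{proof}

\section{Test bundles in higher dimensions}\label{sec:higher}

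In this section $n\geq2$, $r\geq2$ and $d\geq0$. We put $\gamma:=d+e^2$ and
$$
t:=(r+1)d^2+1 .
$$

\subsection{Restriction to hypersurfaces}

For a torsion-free sheaf $F$ of rank $s$, let
$$
\Delta(F):=\bigl(2sc_2(F)-(s-1)c_1(F)^2\bigr)\cdot L^{n-2}.
$$
Bogomolov's inequality says that $\Delta(F)\geq0$ if $F$ is semistable \cite[Theorem 7.3.1]{HL}. We also use the following case of Langer's restriction theorem \cite[Theorem 5.2]{La}: if $F$ is stable, $D\in|\OO_X(j)|$ is smooth with $j\geq\Delta(F)+1$, and $F|_D$ is torsion-free, then $F|_D$ is stable. Recall that the restriction of a reflexive sheaf to a smooth divisor is always torsion-free.

\begin{lemma}\label{lem:restr}
Let $D_1,\dots,D_J\in|\OO_X(t)|$ be smooth, with simple normal crossings, and let $G\in\GG(X,r,d)$.
\begin{itemize}
\item[(i)] If $G$ is not (semi)stable, then no $G|_{D_j}$ is (semi)stable.
\item[(ii)] If $G$ is (semi)stable, then so is $G|_{D_j}$ for all but at most $t$ indices $j$.
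\end{itemize}
\end{lemma}

\begin{proof}
A saturated destabilising subsheaf of $G$ is reflexive, and it is a subbundle outside codimension $2$. Its restriction to $D_j$ therefore injects into $G|_{D_j}$. Restriction multiplies slopes by $t$, and (i) follows.

For (ii), global generation gives $(c_1(G)^2-c_2(G))\cdot L^{n-2}\geq0$. With the Hodge index theorem,
$$
\Delta(G)\leq(r+1)\,c_1(G)^2\cdot L^{n-2}\leq(r+1)d^2=t-1 .
$$
If $G$ is stable, Langer's theorem applies to every $D_j$.

If $G$ is semistable, filter it with torsion-free stable quotients $F_i$ of slope $\mu(G)$ and rank $r_i$. Let $\ell_i$ be the degree of the codimension $2$ cycle of $F_i^{**}/F_i$. The Hodge index theorem gives
$$
\frac{\Delta(G)}{r}\ \geq\ \sum_i\frac{\Delta(F_i)}{r_i}\ =\ \sum_i\Bigl(\frac{\Delta(F_i^{**})}{r_i}+2\ell_i\Bigr),
$$
cf. \cite[Corollary 7.3.2]{HL}. By Bogomolov's inequality, $\Delta(F_i^{**})\leq t-1$ and $2\sum\ell_i<t$. In particular, every $F_i^{**}|_{D_j}$ is stable.

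A subvariety of codimension $2$ lies in at most two of the $D_j$. So all but at most $t$ of the $D_j$ contain no component of the above cycles. For such $j$, the sheaves $F_i|_{D_j}$ and $F_i^{**}|_{D_j}$ agree outside codimension $2$ in $D_j$. Away from such a subset, $G|_{D_j}$ is then an iterated extension of stable sheaves of equal slope, so it is semistable.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{prop:test}
The class $\GG(X,r,d)$ has a test bundle of polynomially bounded size, whose rank is at least $n$ and whose determinant is a power of $L$.
\end{proposition}

We shall glue test bundles on many hypersurfaces into a bundle $T_0$. Then $G\otimes T_0$ has many sections if $G$ is not (semi)stable, and only sections of low vanishing order if it is. A syzygy bundle converts this difference into a vanishing statement.

\begin{proof}
We use induction on $n$, starting from Proposition \ref{prop:curve}. A smooth divisor $D\in|\OO_X(t)|$ has degree $te$. So there is a polynomially bounded integer $c$ such that, for every such $D$, the class $\GG(D,r,td)$ has a test bundle of size at most $c$. Define in turn
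\begin{gather*}
a:=\max\{c,\gamma\},\qquad p:=n(c+1),\qquad k:=(a+t^2+\gamma)e+1,\\
J:=pr(1+ke)^n+1,\qquad m:=(a+Jt+\gamma)e .
\end{gather*}
All of these are polynomially bounded. Choose $D_1,\dots,D_J$ as in Lemma \ref{lem:restr}, with equations $f_j$. On each $D_j$ choose a test bundle $T_j$ of size at most $c$, and regard it as a sheaf on $X$.

\step{Construction of the bundle}
The sheaf $Q:=\bigoplus_j\mathcal Hom_{D_j}(T_j,\OO_{D_j}(t))$ has fibres of dimension at most $nc$, and $Q(a)$ is globally generated. The $p$-tuples of sections of $Q(a)$ which fail to generate a given fibre have codimension at least $p-nc+1>n$. Hence there is a surjection $\OO_X(-a)^p\to Q$. Its kernel is locally free, since $Q$ has projective dimension $1$. Let $T_0$ be the dual of that kernel. As $\mathcal Ext^1(Q,\OO_X)=\bigoplus_jT_j$, we obtain
\begin{equation}\label{eq:T0}
0\longrightarrow\OO_X(a)^p\longrightarrow T_0\longrightarrow\bigoplus_{j=1}^JT_j\longrightarrow0 .
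\end{equation}
Multiplication by $f_1\cdots f_J$ embeds $T_0$ into $\OO_X(a+Jt)^p$.

Next choose $z_0,\dots,z_n\in H^0(L)$ with no common zero. Let $S$ be the space of forms of degree $m$ in $z_0^k,\dots,z_n^k$, which has dimension $\binom{m+n}{n}$. Define bundles $M$ and $T$ by
$$
0\longrightarrow M\longrightarrow S\otimes\OO_X\longrightarrow\OO_X(km)\longrightarrow0,\qquad T:=T_0\otimes M .
$$
For every bundle $G$,
\begin{equation}\label{eq:kernel}
H^0(G\otimes T)=\ker\bigl(S\otimes H^0(G\otimes T_0)\longrightarrow H^0(G\otimes T_0(km))\bigr).
\end{equation}

We have $\det T_0=\OO_X(pa+t\sum_j\rk T_j)$, with ranks taken on the $D_j$, and $\det M=\OO_X(-km)$. So $\det T$ is a power of $L$, and clearly $\rk T\geq p\geq n$. The bundle $M^*$ is globally generated. So is $T_0(a)$, by \eqref{eq:T0} and the vanishing of $H^1(\OO_X(2a))$ from Lemma \ref{lem:gg}(i). By Remark \ref{rem:size}, the sizes of $M$ and $T_0$, and hence of $T$, are polynomially bounded.

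\step{Bundles which are not (semi)stable}
Let $G\in\GG(X,r,d)$ be such a bundle. By Lemma \ref{lem:restr}(i), $H^0(G\otimes T_j)\neq0$ for $1\leq j\leq J$. Since $H^1(G(a))=0$, sequence \eqref{eq:T0} gives $h^0(G\otimes T_0)\geq J$. On the other hand, by Lemma \ref{lem:gg}(iv),
\begin{align*}
h^0(G\otimes T_0(km))&\leq p\,h^0(G(a+Jt+km))\leq pr\binom{m(1+ke)+n}{n}\\
&\leq pr(1+ke)^n\binom{m+n}{n}<J\dim S .
\end{align*}
So the kernel \eqref{eq:kernel} is nonzero.

\step{(Semi)stable bundles}
Fix a general point $x\in X$. It lies on no $D_j$, and the functions $\zeta_i:=z_i/z_0$ are \'etale coordinates near $x$. Choosing $x$ before forming $S$, and subtracting multiples of $z_0$ from $z_1,\dots,z_n$, we arrange that the $\zeta_i$ vanish at $x$. These choices do not depend on $G$.

Let $G\in\GG(X,r,d)$ be (semi)stable. By Lemma \ref{lem:restr}(ii), $H^0(G\otimes T_j)=0$ for all $j$ outside a subset $I\subset\{1,\dots,J\}$ with $|I|\leq t$. By \eqref{eq:T0}, multiplication by $\prod_{j\in I}f_j$ sends each section of $G\otimes T_0$ to a section of $G(a+t|I|)^p$. Lemma \ref{lem:gg}(iv) now shows that a nonzero section of $G\otimes T_0$ vanishes at $x$ to order less than $k$.

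In a trivialisation near $x$, a nonzero element of \eqref{eq:kernel} would give a relation
$$
\sum_{\alpha\in\mathbb N^n,\ |\alpha|\leq m}\zeta^{k\alpha}\sigma_\alpha=0,\qquad\sigma_\alpha\in H^0(G\otimes T_0)\text{ not all zero}.
$$
Take $\alpha$ with $\sigma_\alpha\neq0$ and $|\alpha|$ minimal. The Taylor series of $\sigma_\alpha$ contains a monomial $\zeta^\beta$ with $|\beta|<k$. If $\zeta^{k\alpha'}$ divides $\zeta^{k\alpha+\beta}$, then $\alpha'\leq\alpha$ in each coordinate, so $\alpha'=\alpha$ or $\sigma_{\alpha'}=0$. Thus $\zeta^{k\alpha+\beta}$ does not cancel in the sum, a contradiction. Hence $H^0(G\otimes T)=0$.
\end{proof}

\subsection{From bundles to points}

The last step uses the classical Bourbaki sequence. Let $E$ be a globally generated bundle of rank $\rho$, and let $j\leq\rho$. The locus where $j$ general sections of $E$ are dependent is empty, or generically reduced of codimension $\rho-j+1$ \cite[Lemma 5.2]{EH}. Being determinantal, it is then Cohen--Macaulay, hence reduced. If $j=\rho-1$ and $Y$ denotes this locus, the cokernel of $\OO_X^{\rho-1}\to E$ is $\II_Y\otimes\det E$, by the Hilbert--Burch theorem.

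\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be the test bundle of Proposition \ref{prop:test}, of size $c$ and rank $\rho\geq n$, with $\det T=\OO_X(b_0)$. Then $|b_0|\leq\rho c$. Put $c':=2c+rd+1$. General sections of $T(c')$ give exact sequences
\begin{gather*}
0\longrightarrow\OO_X(-c')^{\rho-n}\longrightarrow T\longrightarrow T'\longrightarrow0,\\
0\longrightarrow\OO_X(-c')^{\rho-1}\longrightarrow T\longrightarrow\II_Y(b)\longrightarrow0 .
\end{gather*}
Here $T'$ is a bundle of rank $n$, the scheme $Y$ is reduced, and $b=b_0+(\rho-1)c'$ is polynomially bounded and larger than $d$.

Let $G\in\GG(X,r,d)$. Since $n\geq2$, Lemma \ref{lem:gg}(ii) gives $H^0(G(-c'))=H^1(G(-c'))=0$. Therefore
$$
H^0(G\otimes T')\simeq H^0(G\otimes T)\simeq H^0(G\otimes\II_Y(b)),
$$
which already proves (ii).

Choose a set $Z\subset Y$ of at most $h^0(\OO_X(b+\gamma))$ points, such that every section of $\OO_X(b+\gamma)$ vanishing on $Z$ vanishes on $Y$. This number is polynomially bounded, by Lemma \ref{lem:gg}(iv). By Lemma \ref{lem:gg}(iii), $G(b)$ is a subbundle of a direct sum of copies of $\OO_X(b+\gamma)$. Hence
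$$
H^0(G\otimes\II_Z(b))=H^0(G\otimes\II_Y(b))\simeq H^0(G\otimes T)
$$
for every $G\in\GG(X,r,d)$, and the theorem follows.
\end{proof}

\section{Sharpness of the criterion}\label{sec:sharp}

From now on only the stable reading is in force.

\subsection{The reach of line bundle twists}

Given $\sigma\in H^0((\wedge^sG)(B))$ and $\tau\in H^0((\wedge^sG^*)(-B))$, let $\sigma\cdot\tau$ be the composite of the contractions
$$
G\xrightarrow{\ \tau\ }(\wedge^{s-1}G^*)(-B)\xrightarrow{\ \sigma\ }G .
$$
Up to sign, its trace is $s\langle\sigma,\tau\rangle$. Call $\sigma$ \emph{invertible} if $\sigma\cdot\tau=\mathrm{id}_G$ for some $\tau$. The next proposition identifies the sections which a stable bundle can have in the range \eqref{eq:range}. It contains the stable reading of Theorem \ref{thm:GHC}, with no condition on $\Pic X$.

\begin{proposition}\label{prop:invertible}
A bundle $G$ of rank $r\geq2$ is stable if and only if, for all $(s,B)$ satisfying \eqref{eq:range}, every nonzero section of $(\wedge^sG)(B)$ is invertible. For $r\in\{2,3,5\}$, it is stable if and only if there are no such nonzero sections.
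\end{proposition}

\begin{proof}
A destabilising subsheaf $F$ of rank $s$ gives a nonzero section $\sigma$ of $\wedge^sG\otimes(\det F)^{-1}$ in the range \eqref{eq:range}. At the generic point, every $\sigma\cdot\tau$ takes values in $F$. So $\sigma$ is not invertible.

Conversely, let $G$ be stable. Then $(\wedge^sG)(B)$ is polystable \cite[Theorem 3.2.11]{HL}, of nonpositive slope. A nonzero section $\sigma$ therefore spans a trivial direct summand, and $\langle\sigma,\tau\rangle\neq0$ for some $\tau$. As $G$ is simple, $\sigma\cdot\tau$ is a nonzero scalar, so $\sigma$ is invertible.

If $s=1$, then $\sigma\cdot\tau$ has rank at most $1$. If $s=2$ and $r$ is odd, then $\sigma$ is a degenerate skew-symmetric map. In neither case is $\sigma$ invertible. Since $\wedge^sG=\wedge^{r-s}G^*\otimes\det G$, the same argument for $G^*$ excludes $s=r-1$, and also $s=r-2$ when $r$ is odd. For $r\in\{2,3,5\}$ this covers every $s$.
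\end{proof}

In every other rank the converse of Theorem \ref{thm:GHC} fails. It cannot be repaired by choosing other vanishing conditions in nonpositive slope, even if all Schur functors $\mathbb S_\lambda$ are allowed.

\begin{proposition}\label{prop:nogo}
Let $r=4$ or $r\geq6$. On $\pp^2$ there are a stable bundle $G$ and a nonstable bundle $G'$, both of rank $r$ and degree $0$, such that for all partitions $\lambda$ and all $k\leq0$,
$$
H^0((\mathbb S_\lambda G)(k))=0\quad\Longrightarrow\quad H^0((\mathbb S_\lambda G')(k))=0 .
$$
Moreover, $H^0(\wedge^sG)\neq0$, where $s=2$ for even $r$ and $s=4$ for odd $r$.
\end{proposition}

\begin{proof}
Let $C\subset\pp^2$ be a smooth quartic. Every bundle $V$ on $C$ of rank $\rho\geq2$ with trivial determinant extends to $\pp^2$. Indeed, for $j\gg0$ the bundle $V(j)$ is the cokernel of a map $\OO_C(-\rho j)\to\OO_C^{\rho+1}$. General lifts of its $\rho+1\geq3$ entries have no common zero in $\pp^2$. The resulting extension of $V$ has $c_1=0$ and $c_2=\rho(\rho+1)j^2/2$.

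\step{The nonstable bundle}
Choose a representation $\pi_1(C)\to\mathrm{SU}(s)\times\mathrm{SU}(r-s)$ with dense image. Extend the two associated bundles to bundles $F_1,F_2$ on $\pp^2$ with large $c_2$. Each representation $U$ of $K:=\mathrm{SL}_s\times\mathrm{SL}_{r-s}$ then defines a bundle $\underline U$ on $\pp^2$. If $U$ is irreducible and nontrivial, $\underline U|_C$ is stable of degree $0$ and rank greater than $1$ \cite{NS}. No nonpositive twist of it has sections, so a section of $\underline U$ vanishes to infinite order along $C$ and is zero. Thus, for every $U$,
$$
H^0(\underline U)=U^K\qquad\text{and}\qquad H^0(\underline U(k))=0\quad(k<0).
$$

Let $\mathfrak n:=\Hom(\C^{r-s},\C^s)$. By Riemann--Roch, $\chi(\underline{\mathfrak n})<0$. So there is a nonzero class $\epsilon\in H^1(\underline{\mathfrak n})$, which defines a nonstable bundle
$$
0\longrightarrow F_1\longrightarrow G'\longrightarrow F_2\longrightarrow0 .
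$$
Grade $U:=\mathbb S_\lambda\C^r=\bigoplus U_i$ by the degree in $\C^s$, so that $\mathfrak nU_i\subset U_{i+1}$. The bundle $\mathbb S_\lambda G'$ has a decreasing filtration with quotients $\underline{U_i}$.

Suppose that $(\mathbb S_\lambda G')(k)$ has a nonzero section, with $k\leq0$. Then $k=0$, and the leading term of the section is a nonzero vector $u\in U_i^K$. The obstruction to lifting $u$ by one step is the image of $\epsilon$ under the $K$-linear map $\mathfrak n\to U_{i+1}$, $\xi\mapsto\xi u$. This obstruction vanishes. Since $\mathfrak n$ is irreducible, the map is either zero or split injective, so $\mathfrak nu=0$. Hence $u$ is a highest weight vector of $U$ fixed by $K$. It follows that $U$ has highest weight $l\omega_s$ for some $l\geq0$, where $\omega_s$ is the $s$-th fundamental weight of $\mathrm{SL}_r$.

\step{The stable bundle}
Extend to $\pp^2$ a rank $2$ bundle on $C$ with monodromy dense in $\mathrm{SU}(2)$. Call the extension $E$, and put $G:=S^{r-1}E$. This bundle is stable, because $G|_C$ is.

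The space $\wedge^sS^{r-1}\C^2$ contains a nonzero $\mathrm{SL}_2$-invariant $\sigma$. For even $r$ it is the symplectic form. For odd $r$, Hermite reciprocity gives $\wedge^4S^{r-1}\C^2\simeq S^{r-4}S^4\C^2$, and binary quartics have invariants of every degree at least $2$. Regard $\sigma$ as a section of the Pl\"ucker line bundle on the Grassmannian. Then $\sigma^l$ is a nonzero invariant in the representation of highest weight $l\omega_s$. So $H^0(\mathbb S_\lambda G)\neq0$ for every $\lambda$ found in the previous step.
\end{proof}

\subsection{The hypotheses and the bound}

\begin{remark}
In Theorem \ref{thm:main}, global generation cannot be replaced by fixing the Chern classes. Given $b\geq0$ and $c\in\mathbb Z$, take $k\gg0$. Let $W\subset\pp^2$ consist of $k^2+c+(b+1)(k+b+1)$ general points. No curve of degree $k+2b+1$ passes through all but one of them. The Serre construction \cite[Theorem 5.1.1]{HL} gives a bundle
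$$
0\longrightarrow\OO(-b-1)\longrightarrow F\longrightarrow\II_W(k+b+1)\longrightarrow0 .
$$
Then $G:=F\oplus\OO(-k)$ is unstable, with $c_1=0$ and $c_2=c$, yet $H^0(G(b))=0$.
\end{remark}

\begin{remark}\label{rem:curve}
The hypothesis $n\geq2$ is needed. On a curve of genus $g\geq2$, suppose that a line bundle $T$ were a test bundle for $\GG(X,2,2j)$, with $j\geq2g$. Testing $N\oplus N$ shows that $H^0(N\otimes T)\neq0$ for every line bundle $N$ of degree $j$. Hence $j+\deg T\geq g$, and then $\chi(G\otimes T)>0$ for stable $G$ as well.
\end{remark}

\begin{remark}
Apart from the exponent, a polynomial bound on $|Z|$ is the best possible. Take $X=\pp^1\times\pp^1$, $L=\OO(1,1)$, $r=2$ and $d=4j$, and let $(Z,b)$ be any pair which detects stability in this class. The nonstable bundle $\OO(2j,0)\oplus\OO(0,2j)$ forces $b\geq0$. Fix a stable rank $2$ bundle $E$ with $c_1=0$. For $j\gg0$, the bundle $E(j)$ belongs to the class and has at least $2j^2$ independent sections. Hence $|Z|\geq j^2=d^2/16$. We do not know the optimal exponent.
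\end{remark}

\section{Asymptotic stability of monad cohomologies}\label{sec:asymp}

Let $X$ be a Fano $3$-fold, with $L$ very ample, and let $D\in|-K_X|$ be smooth. As in \cite{JMPS}, a bundle $E$ on $X$ is \emph{asymptotically stable} if $E|_D$ is stable. Consider bundles of rank $r\geq2$ which are the cohomology of a linear monad
\begin{equation}\label{eq:monad}
0\longrightarrow\OO_X(-1)^{\oplus c}\xrightarrow{\ \alpha\ }\OO_X^{\oplus r+2c}\xrightarrow{\ \beta\ }\OO_X(1)^{\oplus c}\longrightarrow0 .
\end{equation}
They are shown in \cite[Section 3.2]{JMPS} to be asymptotically stable when $r=2$ and both $X$ and $D$ are cyclic. Without those assumptions, one interpolation problem settles the matter for all of them.

\begin{corollary}
There are a finite set $Z\subset D$ and an integer $k$, with $|Z|$ and $k$ bounded by a universal polynomial in $r$, $c$ and $L^2\cdot D$, which have the following property. The cohomology bundle $E$ of a monad \eqref{eq:monad} is asymptotically stable if and only if every section of $E(k)$ which vanishes on $Z$ vanishes on $D$.
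\end{corollary}

\begin{proof}
The dual of $\ker\beta$ is globally generated, with determinant $\OO_X(c)$. Hence $(\ker\beta)(c)$, which is one of its exterior powers, is globally generated. So is the quotient $E(c)$, whose determinant is $\OO_X(rc)$.

Apply Theorem \ref{thm:main} on $D$ with $d=rc\,(L^2\cdot D)$, and put $k:=b+c$. Then $E|_D$ is stable if and only if no nonzero section of $E(k)|_D$ vanishes on $Z$. Since $b>rc$, Griffiths' theorem gives $H^1(X,K_X\otimes E(k))=0$. So every section of $E(k)|_D$ extends to $X$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007), 613--666.

\bibitem{BS} H. Brenner and J. Steinbuch, \emph{Deciding stability of sheaves on curves}, arXiv:2103.12493.

\bibitem{DM} H. Derksen and V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017), 44--63; arXiv:1512.03393.

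\bibitem{EH} D. Eisenbud and J. Harris, \emph{3264 and all that}, Cambridge University Press, 2016.

\bibitem{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{He} G. Hein, \emph{Raynaud vector bundles}, arXiv:0706.3970.

\bibitem{HP} G. Hein and D. Ploog, \emph{Postnikov-stability versus semistability of sheaves}, arXiv:0901.1554.

\bibitem{HS} J. Heintz and C.-P. Schnorr, \emph{Testing polynomials which are easy to compute}, Proc. 12th ACM Symposium on Theory of Computing (1980), 262--272.

\bibitem{Ho} H. J. Hoppe, \emph{Generischer Spaltungstyp und zweite Chernklasse stabiler Vektorraumb\"undel vom Rang 4 auf $\pp_4$}, Math. Z. 187 (1984), 345--360.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

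\bibitem{JMPS} M. Jardim, G. Menet, D. M. Prata and H. N. S\'a Earp, \emph{Holomorphic bundles for higher dimensional gauge theory}, arXiv:1109.2750.

\bibitem{KK} A. Kaid and R. Kasprowitz, \emph{Semistable vector bundles and Tannaka duality from a computational point of view}, arXiv:1102.3637.

\bibitem{La} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem{SE} H. N. S\'a Earp, \emph{$\mathrm G_2$-instantons over asymptotically cylindrical manifolds}, Geom. Topol. 19 (2015), 61--111.

\end{thebibliography}

\end{document}
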